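# A short proof, and a correction, of the Faraj–Mantile–Nier rate equation for a slowly driven shape resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faraj, Mantile and Nier derived a reduced equation for the charge in a slowly varying delta well inside a semiclassical barrier. We give a short proof based on one explicit approximate solution and one Fourier inversion. It needs neither analyticity of the energy distribution nor non-degeneracy of the driving, and it covers every position of the well with an exponentially small error. It also shows that the remainder formula in part (iii) of their theorem is false as printed, by a term of order $h$. We prove their parts (i) and (ii), and replace (iii) by the correct formula.

## 1. Setting and results

### 1.1 The model

Fix $a<c<b$ and $V_0,T,N_0>0$. Put $\ell_-=c-a$, $\ell_+=b-c$, $\ell=\min\ell_\pm$ and $\tau=h^{N_0}$. Consider

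$$H_\alpha=-h^2\partial_x\,w\,\partial_x+V_0 1_{(a,b)}+h\alpha\,\delta_c,\qquad w=\begin{cases}1&\text{on }(a,b),\\ e^{-2i\tau}&\text{elsewhere,}\end{cases}$$

with domain $\{u\in H^1(\mathbb R):H_\alpha u\in L^2\}$.

This is the deformed operator $H^h_{\theta_0,\alpha}(\theta_0)$ of [1], with $\theta_0=i\tau$. Indeed, the interface conditions there are $u_{\rm in}=e^{-i\tau}u_{\rm out}$ and $\partial_xu_{\rm in}=e^{-3i\tau}\partial_xu_{\rm out}$. Multiplying $u$ by $e^{-i\tau}$ outside $(a,b)$ turns them into continuity of $u$ and $w\partial_xu$.

The coupling $\alpha_t$ and the energy distribution $\gamma$ may depend on $h$. In the notation of [1], $g(k)=\gamma(k^2)$ for $k>0$. Set

$$\kappa_t=|\alpha_t|/2,\qquad \lambda_t=V_0-\kappa_t^2,\qquad \varepsilon=e^{-|\alpha_0|\ell/h}.$$

We assume the following, for a fixed $K$.

* **(A)** $\alpha\in C^2[0,T]$ takes values in a fixed compact subset of $(-2\sqrt{V_0},0)$. Moreover $|\alpha_t-\alpha_0|\le Kh$ and $|\dot\alpha_t|+|\ddot\alpha_t|\le h^{-K}$.
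* **(G)** $\gamma$ is real and measurable, $|\gamma|\le K$, and $\gamma(\lambda)=0$ for $|\lambda-\lambda_0|>Kh$. Moreover $|\gamma(\lambda)-\gamma(\lambda_t)|\le h^{-K}|\lambda-\lambda_t|$ for all $\lambda$ and $t$.
* **(X)** $\chi$ is a fixed bounded real function with compact support in $(a,b)$, equal to $1$ near $c$.

These follow from hypotheses (h1)–(h4) of [1], read with the uniformity in $h$ that is implicit there: $\dot\alpha$, $\ddot\alpha$, $\gamma$ and the holomorphic extension of $\gamma$ to $|z-\lambda_0|<h/d_0$ are bounded. For the last condition in (G), note that (h2) gives $|\lambda_t-\lambda_0|\le\frac{\max|\alpha|}{2\sqrt{V_0}}\frac h{d_0}$. So Cauchy's estimate applies near $\lambda_t$, and boundedness suffices elsewhere.

For $\lambda=k^2$ with $k>0$, the incoming scattering state $\psi_{\lambda,t}$ is defined by

$$(H_{\alpha_t}-\lambda)\psi_{\lambda,t}=0,\qquad \psi_{\lambda,t}-1_{x<a}\,e^{ike^{i\tau}(x-a)/h}\in L^2 .$$

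It differs from the one in [1] by a constant of modulus one.

Beyond textbook analysis, we use only the well-posedness result that is needed to pose the problem.

> **Well-posedness** [2, Proposition 3.7]. For real $\alpha\in C^2$, the equation $i\varepsilon\partial_tu=H_{\alpha_t}u$ has a strongly continuous propagator $S(t,s)$, $t\ge s$, of contractions of $L^2$, which maps $D(H_{\alpha_s})$ into $D(H_{\alpha_t})$.

Contractivity reflects the inequality $\operatorname{Im}w\le0$. As in [1], the solution with initial value $\psi_{\lambda,0}$ and the charge in the well are

$$u_\lambda(t)=e^{-it\lambda/\varepsilon}\psi_{\lambda,t}-\int_0^tS(t,s)\,e^{-is\lambda/\varepsilon}\,\partial_s\psi_{\lambda,s}\,ds, \tag{1}$$

$$A(t)=\int_0^\infty\frac{dk}{2\pi h}\,\gamma(k^2)\int\chi\,|u_{k^2}(t)|^2\,dx .$$

**Conventions.** Throughout, $h$ is small, $\|\cdot\|$ is the $L^2(\mathbb R)$ norm, and all estimates are uniform in $t$ and $\lambda$. The positive constants $C$ and $\sigma$ are independent of $h$ and may change from line to line. We write $O_*(X)$ for $O(h^{-C}X)$. By (A), $\varepsilon\asymp e^{-|\alpha_t|\ell/h}$.

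### 1.2 The theorem

**Theorem 1.** Assume (A), (G) and (X).

**(i)** $H_{\alpha_t}$ has exactly one eigenvalue $E_t$, the resonance, in
$$\Sigma=\{0<\operatorname{Re}z<V_0,\ |\arg z|<2\tau\}.$$
It is simple, and
$$E_t=\lambda_t+O(\varepsilon),\qquad \Gamma_t:=-\operatorname{Im}E_t\asymp\varepsilon .$$
Its eigenspace is spanned by the unique $H^1$ solution $G_t$ of $(H_{\alpha=0}-E_t)G_t=\delta_c$. Both $E_t$ and $G_t$ are holomorphic in $\alpha_t$, hence as smooth in $t$ as $\alpha$ is.

**(ii)** Let $p_t=\big(1+e^{|\alpha_t|(\ell_--\ell_+)/h}\big)^{-1}$, and let $n$ solve

$$\dot n=-\frac{2\Gamma_t}{\varepsilon}\big(n-p_t\gamma(\lambda_t)\big),\qquad n(0)=p_0\gamma(\lambda_0). \tag{2}$$

Then
$$A(t)=\frac{n(t)}{\cos\tau}+O(e^{-\sigma/h}).$$

### 1.3 Previous results and what is new

Presilla and Sjöstrand [4, §IX], building on [3], derived a rate equation of this type heuristically from a one-mode ansatz. The only proof for the present model that we know is that of Faraj, Mantile and Nier [1, Theorem 2.1]; we refer to the arXiv text. Later, Mantile [5] compared the dynamics with and without interface conditions for bounded positive potentials. Hitrik, Mantile and Sjöstrand [6] proved adiabatic theorems for resonant states without interface conditions.

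The theorem of [1] assumes $N_0>2$ and $\ell_-\ne\ell_+$. Its part (i), in the precise form given by [1, Proposition 4.1], concerns the resonance in $\Sigma$ and is contained in Theorem 1(i). Its part (ii) states that
$$A=\mathfrak a+\mathcal J+O(\tau)+O(e^{-\sigma/h}).$$
If $\ell_->\ell_+$, both $\mathfrak a$ and $\mathcal J$ are exponentially small. If $\ell_-<\ell_+$, then with $\mu_t=|\alpha_t/\alpha_0|^{3/2}$,

$$\dot{\mathfrak a}=-\frac{2\Gamma_t}{\varepsilon}\big(\mathfrak a-\mu_t^2\gamma(\lambda_t)\big),\qquad \mathfrak a(0)=\gamma(\lambda_0). \tag{3}$$

In this case part (iii) asserts that $\mathcal J=\mathcal J_1+\mathcal J_2$ up to an exponentially small error, where

$$\mathcal J_1=(1-\mu_t)^2\gamma(\lambda_t),\qquad \mathcal J_2=\operatorname{Re}\frac{2i(1-\mu_t)\,\Gamma_t\,\gamma(\lambda_t)\,\mathcal T(t)}{\lambda_t-\lambda_0-i(\Gamma_t+\Gamma_0)},$$

and $\mathcal T$ is an explicit bounded function.

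**Corollary 2.**

**(a)** If $\ell_->\ell_+$, the assertions of [1] hold with $\mathcal J=0$ and $\mathfrak a=n=O(e^{-\beta/h})$, where $\beta=|\alpha_t|(\ell_--\ell_+)$. (The $\beta$ printed in [1] has a stray factor $1/h$.)

**(b)** If $\ell_-<\ell_+$ and $\mathfrak a$ solves (3), then $A=\mathfrak a+\mathcal J+O(\tau^2)$, where

$$\mathcal J(t)=\int_0^t\frac{2\Gamma_s}{\varepsilon}\,e^{-\frac2\varepsilon\int_s^t\Gamma_r\,dr}\,(1-\mu_s^2)\,\gamma(\lambda_s)\,ds=O(h). \tag{4}$$

**(c)** One always has $\mathcal J_1=O(h^2)$ and $\mathcal J_2=O(\varepsilon)$. There are data satisfying (h1)–(h4) for which $|\mathcal J(T)|\ge h/C$. Hence the formula $A=\mathfrak a+\mathcal J_1+\mathcal J_2+O(\tau)$ is false in general.

Thus part (iii) cannot be proved as printed, and (4) is its correct form. Equivalently, the printed theorem becomes true when $\mu_t$ is replaced by $1$ throughout.

The main contribution is the proof. The argument of [1] uses the adiabatic theorem, the resolvent estimates and the resonance localization of [2]. It then splits the solution into four terms, estimates their pairwise products, and applies contour deformations and degenerate stationary phase. We use none of these. Our proof has three steps:

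1. Solve the stationary equation explicitly (§2).
2. Check one approximate solution by substitution (§3).
3. Integrate over the energy by Fourier inversion (§4).

The result is also more general. It drops the analyticity of $g$ and the non-degeneracy condition (h2)(ii) on $\alpha$. It also includes the symmetric well, where $p_t=1/2$.

## 2. The stationary problem

For $z\in\Omega=\{0<\operatorname{Re}z<V_0,\ |\operatorname{Im}z|<V_0\}$, define, with principal square roots,

$$k=\sqrt z,\quad \kappa=\sqrt{V_0-z},\quad m=ike^{-i\tau},\quad \rho=\frac{\kappa+m}{\kappa-m},\quad q_\pm=\rho\,e^{-2\kappa\ell_\pm/h}.$$

Primes denote derivatives in $z$.

Since $\kappa^2-m^2=V_0+O(\tau)$, we have $|\kappa-m|\ge1/C$. Hence $|\rho|=\big|\frac{2\kappa}{\kappa-m}-1\big|\le e^{C|\kappa|}$. Also $2\operatorname{Re}\kappa\ge\sqrt2\,|\kappa|$. Therefore

$$|q_\pm|\le e^{-|\kappa|\ell/h}<1\quad\text{on }\Omega. \tag{5}$$

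Define

$$\Phi_z(c\pm y)=\frac{e^{-\kappa y/h}+q_\pm e^{\kappa y/h}}{1+q_\pm}\qquad(0\le y\le\ell_\pm), \tag{6}$$

and extend it continuously to $y\ge\ell_\pm$ by a multiple of $e^{ike^{i\tau}y/h}$. At $y=\ell_\pm$, the quantity $hw\,\partial_y\Phi_z/\Phi_z$ equals $m$ from both sides. Since $\Phi_z(c)=1$, computing the jump of $\partial_x\Phi_z$ at $c$ gives

$$(H_\alpha-z)\Phi_z=h\big(\alpha-M(z)\big)\delta_c,\qquad M=-2\kappa+2\kappa\sum_\pm\frac{q_\pm}{1+q_\pm}. \tag{7}$$

### Proof of Theorem 1(i)

For $z\in\Sigma$ we have $\operatorname{Im}(ke^{i\tau})>0$. So $z\mapsto\Phi_z$ is holomorphic with values in $H^1$. The other exterior solution grows, so every $H^1$ solution of $(H_\alpha-z)u=0$ away from $c$ is a multiple of $\Phi_z$. The eigenvalues in $\Sigma$ are therefore the roots of $M(z)=\alpha$.

By (5),
$$|M+2\kappa|\le\frac{4|\kappa|}{e^{|\kappa|\ell/h}-1}\le\frac{4h}{\ell}\quad\text{on }\Omega .$$
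So every root of $M=\alpha_t$ has $\kappa=\kappa_t+O(h)$, and hence $z=\lambda_0+O(h)$. Fix $K_1$ such that the disc $|z-\lambda_0|<K_1h$ contains these roots, all the $\lambda_t$, and $\operatorname{supp}\gamma$. Put

$$I=[\lambda_0-K_1h,\ \lambda_0+K_1h],\qquad D=\{|z-\lambda_0|<(K_1+2)h\}.$$

On $D$ we have $\kappa=\kappa_0+O(h)$, so $q_\pm=O(\varepsilon)$ and $q_\pm'=O(\varepsilon/h)$. Thus

$$M=-2\kappa+O(\varepsilon),\qquad M'=\kappa^{-1}+O(\varepsilon/h)=\kappa_0^{-1}+O(h). \tag{8}$$

In particular $|M(z_1)-M(z_2)|\asymp|z_1-z_2|$ on $D$, so there is at most one root. Rouché's theorem on $|z-\lambda_t|=h$, comparing $M-\alpha_t$ with $2(\kappa_t-\kappa)$, gives one root $E_t$. Since $M(\lambda_t)-\alpha_t=O(\varepsilon)$, we get $E_t=\lambda_t+O(\varepsilon)\in\Sigma$.

Inserting this in (7) and (8) gives
$$E_t=\lambda_t-2\kappa_t^2\,(q_++q_-)(\lambda_t)+O(\varepsilon^2/h).$$
For real $z$, $\operatorname{Im}\rho=2\kappa k\cos\tau/|\kappa-m|^2$. Hence, with $k,\kappa,m$ evaluated at $\lambda_t$,

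$$\Gamma_t=\frac{4\kappa^3k\cos\tau}{|\kappa-m|^2}\big(e^{-2\kappa\ell_-/h}+e^{-2\kappa\ell_+/h}\big)+O(\varepsilon^2/h)\asymp\varepsilon. \tag{9}$$

Both $E=M^{-1}(\alpha)$ and $G=-\Phi_E/(h\alpha)$ are holomorphic in $\alpha$. By (7), $G$ is the only $H^1$ solution of $(H_{\alpha=0}-E)G=\delta_c$.

Finally, $H_\alpha$ is symmetric for the bilinear pairing $\int u_1u_2$, so $\Phi_E$ annihilates the range of $H_\alpha-E$. Differentiating (7) and pairing with $\Phi_E$ gives $\int\Phi_E^2=hM'(E)\neq0$. So $\Phi_E$ is not in that range, and $E$ is simple. ∎

### Scattering states

Let $\lambda\in I$, and let $\psi^D_\lambda$ be the incoming scattering state with a Dirichlet wall at $c$. It vanishes for $x>c$ and equals $f\,\kappa^{-1}\sinh(\kappa(c-x)/h)$ on $[a,c]$. Matching with the incoming wave requires $(h\partial_x+m)\psi^D_\lambda(a^+)=2m$, which gives

$$f=f(\lambda)=-\frac{4m\kappa\,e^{-\kappa\ell_-/h}}{(\kappa-m)(1+q_-)} .$$

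We have $(H_\alpha-\lambda)\psi_\lambda^D=-hf\delta_c$. Also $M(\lambda)\ne\alpha_t$, because $\Gamma_t>0$. So (7) gives

$$\psi_{\lambda,t}=\psi^D_\lambda+\frac{f\,\Phi_\lambda}{M(E_t)-M(\lambda)}. \tag{10}$$

In particular $\partial_t\psi_{\lambda,t}\in L^2$, as (1) requires. The formula for $f$ shows that

$$|f|+h|f'|\le C\varepsilon^{1/2},\qquad |\psi^D_\lambda(x)|\le Ce^{-\kappa_0(x-a)/h}\quad\text{on }[a,b]. \tag{11}$$

Comparing it with (9) gives the golden rule

$$\frac{\kappa_t\,|f(\lambda_t)|^2}{4\sqrt{\lambda_t}}=\frac{p_t\Gamma_t}{\cos\tau}+O(\varepsilon^2/h). \tag{12}$$

## 3. Reduction to one mode

Normalize the resonant state by setting

$$v=(M')^{-1/2},\qquad \phi_z=v(z)\Phi_z,\qquad v_t=v(E_t),\qquad \varphi_t=\phi_{E_t}.$$

Extend $E_t$ and $v_t$ to $t<0$ by their values at $0$. For real $\lambda$ put

$$\zeta(\lambda,t)=i\int_0^\infty e^{i\lambda r}F_t(r)\,dr,\qquad F_t(r)=v_{t-\varepsilon r}\exp\Big(-i\int_0^rE_{t-\varepsilon s}\,ds\Big). \tag{13}$$

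By (9), $|F_t(r)|\le Ce^{-\varepsilon r/C}$, so $|\zeta|\le C/\varepsilon$. After the substitution $t'=t-\varepsilon r$, formula (13) is the variation-of-constants formula for

$$i\varepsilon\dot\zeta=(E_t-\lambda)\zeta-v_t,\qquad \zeta(\lambda,0)=\frac{v_0}{E_0-\lambda}. \tag{14}$$

The next lemma justifies the one-mode ansatz of [3, 4]. The corrector $\xi_t$ in its proof is the usual first-order adiabatic corrector (see [7]), which here has a closed form.

**Lemma 3.** For $\lambda\in I$,
$$\big\|e^{it\lambda/\varepsilon}u_\lambda(t)-\psi^D_\lambda-f\zeta\varphi_t\big\|=O_*(\varepsilon^{1/2}).$$

*Proof.* **The regular part.** Let $Z=\{z:\operatorname{dist}(z,I)\le h\tau\}\subset D\cap\Sigma$. For $z\in Z$ we have $\operatorname{Im}(ke^{i\tau})\ge\tau/C$. Moreover $\Phi_z$ is $O(1)$ on $[a,b]$ and $O(\varepsilon^{1/2})$ at $a$ and $b$. Hence $\|\Phi_z\|\le C$ on $Z$.

The function
$$R(z)=\frac{\Phi_\lambda}{M(z)-M(\lambda)}-\frac{v(z)\phi_z}{z-\lambda}$$
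is holomorphic on $Z$, because the residues at $z=\lambda$ cancel. It is $O_*(1)$ in $L^2$ on $\partial Z$. Since $\operatorname{dist}(E_t,\partial Z)\ge h\tau/2$, Cauchy's formula shows that $R$, $\phi$, $M$ and their derivatives of any fixed order are $O_*(1)$ at $E_t$. Differentiating $M(E_t)=\alpha_t$ then gives $\dot E_t,\ddot E_t=O_*(1)$.

By (10),

$$B_t:=\psi^D_\lambda+fR(E_t)=\psi_{\lambda,t}-\frac{fv_t}{E_t-\lambda}\varphi_t,\qquad\text{so}\qquad(\lambda-H_{\alpha_t})B_t=fv_t\varphi_t. \tag{15}$$

**The corrector.** Differentiating $M'v^2=1$ gives $M''v+2M'v'=0$. Hence
$$\big((\alpha-M)v\big)''=(\alpha-M)v'',$$
which vanishes where $M=\alpha$. (This is the identity behind Halley's root-finding method.) Multiply (7) by $v$ and differentiate twice at $z=E_t$. This gives $(H_{\alpha_t}-E_t)\phi''_{E_t}=2\phi'_{E_t}$. Thus $\xi_t=\frac i2\dot E_t\,\phi''_{E_t}$ satisfies

$$(H_{\alpha_t}-E_t)\xi_t=i\dot\varphi_t,\qquad \|\xi_t\|+\|\dot\xi_t\|=O_*(1). \tag{16}$$

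**Substitution.** Put
$$P=i\varepsilon\partial_t+\lambda-H_{\alpha_t},\qquad U=B_t+f\zeta\,(\varphi_t+\varepsilon\xi_t).$$
By (14), (15) and (16),
$$PB_t=i\varepsilon f\dot E_tR'(E_t)+fv_t\varphi_t,\qquad P\big[\zeta(\varphi_t+\varepsilon\xi_t)\big]=-v_t(\varphi_t+\varepsilon\xi_t)+i\varepsilon^2\zeta\dot\xi_t .$$
The terms in $\varphi_t$ cancel. Since $|\varepsilon\zeta|\le C$ and $|f|\le C\varepsilon^{1/2}$,

$$PU=\varepsilon f\big(i\dot E_tR'(E_t)-v_t\xi_t+i\varepsilon\zeta\,\dot\xi_t\big)=O_*(\varepsilon^{3/2})\quad\text{in }L^2 .$$

Also, by (14) and (15), $U(0)-\psi_{\lambda,0}=f\varepsilon\zeta(\lambda,0)\xi_0=O_*(\varepsilon^{1/2})$.

The function $e^{-it\lambda/\varepsilon}(U-\psi_{\lambda,t})$ is a combination of $\varphi_t$ and $\xi_t$. It is $C^1$ in $L^2$ and lies in $D(H_{\alpha_t})$. Apply Duhamel's formula to it and compare with (1). Since $S$ is a contraction,

$$\|e^{it\lambda/\varepsilon}u_\lambda(t)-U(t)\|\le\|U(0)-\psi_{\lambda,0}\|+\frac1\varepsilon\int_0^t\|PU\|\,ds=O_*(\varepsilon^{1/2}).$$

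Finally, $U-\psi^D_\lambda-f\zeta\varphi_t=f\big(R(E_t)+\varepsilon\zeta\xi_t\big)=O_*(\varepsilon^{1/2})$. ∎

## 4. Integration over the energy

The next lemma is a rigorous version of the computation in [4, §IX]. Freezing the coefficients under a memory integral is the standard Markov approximation; compare [8, 9].

**Lemma 4.** Let $W$ be a real measurable function that vanishes outside $I$. Suppose that $|W|\le L$ and $|W(\lambda)-W(\lambda_t)|\le L|\lambda-\lambda_t|$ for all $\lambda$ and $t$. Then
$$N(t):=\int W(\lambda)\,|\zeta(\lambda,t)|^2\,d\lambda=\nu(t)+O_*(L\varepsilon^{-3/4}),$$
where
$$\varepsilon\dot\nu=-2\Gamma_t\nu+2\pi|v_t|^2W(\lambda_t),\qquad \nu(0)=\pi|v_0|^2W(\lambda_0)/\Gamma_0 .$$

*Proof.* We may take $L=1$. Let $\lambda^*$ be the point of the interval $\{\lambda_t:0\le t\le T\}$ nearest to $\lambda$. Fix $\omega\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on $[0,V_0]$. The uniformly Lipschitz functions
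$$W_\pm(\lambda)=\omega(\lambda)\big(W(\lambda^*)\pm|\lambda-\lambda^*|\big)$$
satisfy $W_-\le W\le W_+$ and give the same $\nu$ as $W$. So it suffices to treat real, compactly supported $W$ with $\|W\|_{H^1}\le C$.

Put $\widehat W(r)=\int W(\lambda)e^{i\lambda r}d\lambda$. By Plancherel's theorem, $\|(1+|r|)\widehat W\|\le C$.

By (14), $\varepsilon\partial_t|\zeta|^2=-2\Gamma_t|\zeta|^2+2\operatorname{Re}(-i\bar v_t\zeta)$. Integrating against $W$ and using (13) gives the exact equation

$$\varepsilon\dot N=-2\Gamma_tN+2\operatorname{Re}\Big(\bar v_t\int_0^\infty\widehat W(r)F_t(r)\,dr\Big). \tag{17}$$

We have $v_{t-\varepsilon r}-v_t=O_*(\varepsilon r)$ and $E_{t-\varepsilon s}-\lambda_t=O_*(\varepsilon(1+s))$. Since $\operatorname{Im}E\le0$, it follows that
$$F_t(r)-v_te^{-i\lambda_tr}=O_*\big(\min\{1,\varepsilon(1+r)^2\}\big).$$
By Cauchy–Schwarz,
$$\int_0^\infty|\widehat W(r)|\min\{1,\varepsilon(1+r)^2\}\,dr\le C\Big(\int_0^\infty\min\{s^{-2},\varepsilon^2s^2\}\,ds\Big)^{1/2}\le C\varepsilon^{1/4}.$$
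Since $W$ is real, Fourier inversion gives $2\operatorname{Re}\int_0^\infty\widehat W(r)e^{-i\lambda_tr}dr=2\pi W(\lambda_t)$. So (17) becomes

$$\varepsilon\dot N=-2\Gamma_tN+2\pi|v_t|^2W(\lambda_t)+O_*(\varepsilon^{1/4}). \tag{18}$$

By (14), $\dot\zeta(\lambda,0)=0$, so $\dot N(0)=0$. Then (18) and $\Gamma_0\asymp\varepsilon$ give $N(0)-\nu(0)=O_*(\varepsilon^{-3/4})$. Subtracting the equation for $\nu$ from (18) and integrating, with $\Gamma_t>0$, gives the same bound on $[0,T]$. ∎

### Proof of Theorem 1(ii)

By (G) and (11), Lemma 4 applies to $W=\gamma|f|^2/(4\pi\sqrt\lambda)$ with $L=O_*(\varepsilon)$. By (8), $|v_t|^2=\kappa_t+O(\varepsilon/h)$. So (12) gives
$$2\pi|v_t|^2W(\lambda_t)=\frac{2\Gamma_t\,p_t\gamma(\lambda_t)}{\cos\tau}+O(\varepsilon^2/h).$$
Hence $\nu=n/\cos\tau+O(\varepsilon/h)$. With $\lambda=k^2$, we obtain

$$\int_0^\infty\frac{dk}{2\pi}\,\gamma\,|f\zeta|^2=\frac{n(t)}{\cos\tau}+O_*(\varepsilon^{1/4}). \tag{19}$$

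Since $|\gamma|$ also satisfies (G), we likewise have $\int_0^\infty|\gamma|\,|f\zeta|^2dk=O(1)$.

By (6), $\Phi_{E_t}=e^{-\kappa_t|x-c|/h}+O(\varepsilon^{1/2})$ on $[a,b]$. Therefore, by (X),
$$\int\chi|\varphi_t|^2=h+O(e^{-\sigma/h}).$$
By Lemma 3 and (11), $e^{it\lambda/\varepsilon}u_\lambda(t)=f\zeta\varphi_t+O(e^{-\sigma/h})$ in $L^2(\operatorname{supp}\chi)$. Consequently
$$\int\chi\,|u_\lambda(t)|^2=h|f\zeta|^2+O(e^{-\sigma/h})\big(1+|f\zeta|^2\big).$$
Integrating against $\gamma(k^2)\,dk/(2\pi h)$ and using (19) proves the theorem. ∎

## 5. Proof of Corollary 2

**(a)** By (A), $p_s=O(e^{-\beta/h})$ for all $s$. By (2), the same bound holds for $n$.

**(b)** The function $\mathfrak a+\mathcal J$ solves (2) with $p_t$ replaced by $1$. Here $p_t=1+O(e^{-\sigma/h})$, so $n=\mathfrak a+\mathcal J+O(e^{-\sigma/h})$. Now use $1/\cos\tau=1+O(\tau^2)$ and $1-\mu_s^2=O(h)$.

**(c)** The bounds on $\mathcal J_1$ and $\mathcal J_2$ follow from $|1-\mu_t|\le C|\lambda_t-\lambda_0|\le Ch$ and $\Gamma_t=O(\varepsilon)$.

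For the counterexample, take $\ell_-<\ell_+$, $N_0>2$, $V_0=T=d_0=1$, and
$$\alpha_t=-1-ht,\qquad \gamma(\lambda)=\eta\big((\lambda-\tfrac34)/h\big).$$
Here $\eta\ge0$ is smooth, positive exactly on $(-2,2)$, and equal to $1$ on $[-1,1]$. Hypotheses (h1)–(h4) hold: in particular $\dot\alpha$ never vanishes, and the holomorphic extension of $\gamma$ is the constant $1$.

We have $\gamma(\lambda_s)=1$, $1-\mu_s^2\le-3hs$ and $\Gamma_s\asymp\varepsilon$. So (4) gives $\mathcal J(1)\le-h/C$. By (b),
$$A(1)-\mathfrak a(1)-\mathcal J_1(1)-\mathcal J_2(1)\le-h/C,$$
which is not $O(h^{N_0})$. ∎

**Origin of the discrepancy.** The proof of [1, Lemma 5.2], in the case $j=3$, asserts that
$$S(t,s)G_s-\mu_t\,e^{-\frac i\varepsilon\int_s^tE_r\,dr}\,G_t$$
is exponentially small, uniformly in $s\le t$. At $s=t$ this expression equals $(1-\mu_t)G_t$, which is not exponentially small in general. The factor for transport from time $s$ should be $\mu_t/\mu_s$.
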